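# A short proof of convergence for multiplicative tâtonnement with chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Kroer, Mehta and Nan state that every limit point of multiplicative tâtonnement in a chores Fisher market is an equilibrium, provided the step sizes are square-summable or are $o(1/\log k)$. We give a short, self-contained proof based on one descent inequality. It covers square-summable steps in every market. It covers all vanishing steps under a Sard-type condition that the original proof also uses. We show by counterexample that the $o(1/\log k)$ clause is false without that condition. We also prove their convergence rate for CES disutilities in a few lines, with better constants.

## 1. Setting and results

There are $m$ chores, each with unit supply. Agent $i$ must earn $B_i>0$. Her disutility $d_i:\mathbb R^m_+\to\mathbb R_+$ is continuous, convex, 1-homogeneous and strictly increasing in each coordinate. As in [1], we normalize $\sum_iB_i=1$ and $d_i(\mathbf 1)=1$. Put $\delta=\min_{i,j}d_i(e_j)\in(0,1]$.

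Let $\Delta$ be the probability simplex and $\Delta^\circ$ its relative interior. Demand and excess supply at prices $p\in\Delta$ are
$$X_i(p)=\operatorname{argmin}\{d_i(x):x\ge0,\ \langle p,x\rangle\ge B_i\},\qquad Y(p)=\mathbf 1-\sum_iX_i(p).$$
The vector $p$ is a *competitive equilibrium* (CE) if $0\in Y(p)$. *Multiplicative tâtonnement* starts at any $p^0\in\Delta^\circ$, picks any $y^k\in Y(p^k)$, and sets
$$p_j^{k+1}=p_j^k(1+\eta_ky_j^k).$$

We use the potential of [2, 3], up to an additive constant:
$$F(p)=\sum_iB_i\log h_i(p),\qquad h_i(p)=\max\{\langle p,x\rangle:x\ge0,\ d_i(x)\le1\}.$$

### Previous work

Let $\beta=1+1/\delta$. The main theorem of [1] (Theorem 1 there) assumes $0<\eta_k\le1/(2\beta)$ and $\sum\eta_k=\infty$. It states that every limit point is a CE if either $\sum\eta_k^2<\infty$ or $\eta_k=o(1/\log k)$.

The proof in [1] is the only one I know. It imports a price barrier and a computation of the Clarke subdifferential of the potential from [2]. It then applies a theorem of Ding and Toh [4] on inexact Bregman subgradient methods, which rests on the theory of differential inclusions. For both kinds of step size, that theorem requires the following condition.

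> **(S)** The set $\{F(p):p\text{ is a CE}\}$ contains no nonempty open interval.

In [1], (S) is justified by asserting that there are finitely many critical points. As we show, (S) can fail.

### What is new

**Theorem A.** *Let $0<\eta_k\le\delta/2$ and $\sum\eta_k=\infty$. Every limit point of $(p^k)$ is a CE if either*

*(a) $\sum\eta_k^2<\infty$, or*

*(b) $\eta_k\to0$ and (S) holds.*

*If we assume only $\eta_k\to0$, then at least one limit point is a CE.*

Since $1/(2\beta)<\delta/2$, the step bound is less restrictive than in [1]. The whole proof is in Section 2. It uses Jensen's inequality, compactness, a separating hyperplane and the continuity of concave functions.

**Theorem B.** *Let $d_i(x)=(\sum_j(d_{ij}x_j)^\rho)^{1/\rho}$ with $1<\rho<\infty$, and put $\sigma=\rho/(\rho-1)$. Use a constant step $0<\eta\le\delta/(2\sigma)$. Then $\sum_jp^k_j(y^k_j)^2\le\varepsilon^2$ for some*
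$$k\le \frac{2\,(F(p^0)-\min_\Delta F)}{\eta\,\varepsilon^2}.$$

Theorem 2 of [1] has 12 in place of 2. It requires $\eta\le1/(12(L+\beta))$, where $L=(\sigma-1)m^{\sigma-1}\delta^{-\sigma}$. Since $L+\beta\ge\sigma/\delta$, Theorem B implies it, and removes its exponential dependence on $\sigma$.

Theorem A omits one case of the statement printed in [1]: steps that are not square-summable, in markets that violate (S). The printed statement is false in that case.

**Theorem C.** *There is a market satisfying all the assumptions above, and a run of multiplicative tâtonnement with $0<\eta_k\le1/(2\beta)$, $\sum\eta_k=\infty$ and $\eta_k=O(k^{-1/6})$, that has a limit point which is not a CE.*

Theorem C is not used to prove Theorems A and B. It only shows that the hypothesis (S) in (b) cannot be dropped.

### Sources of the ideas

Davis and Drusvyatskiy [5] used the Moreau envelope as a Lyapunov function for subgradient methods, and Zhang and He [6] extended this to mirror descent. Our envelope is a *right* Bregman–Moreau envelope in the sense of [7]. It works because $F$ is convex in log-prices, a fact used for linear disutilities by Chen, Jiang and So [8]. The level-crossing argument in Section 2.3 is standard in stochastic approximation; see, for example, [9].

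## 2. Proof of Theorem A

### 2.1 Demand, and a floor on prices

Monotonicity gives $d_i(x)\ge\delta x_j$ for every $j$. So $h_i$ is the support function of a compact set containing $\mathbf 1$. It is continuous, and $1\le h_i\le1/\delta$ on $\Delta$. In particular, $F$ is continuous and nonnegative on $\Delta$.

By homogeneity, the least disutility at which agent $i$ can earn $B_i$ is $B_i/h_i(p)$. Hence
$$X_i(p)=\{x\ge0:\ \langle p,x\rangle=B_i,\ \ h_i(p)\,d_i(x)\le B_i\}.\tag{1}$$
Such bundles have $x_j\le B_i/\delta$. It follows that $Y$ has nonempty convex values and a compact graph over $\Delta$, and that every $y\in Y(p)$ satisfies
$$\langle p,y\rangle=0,\qquad 1-1/\delta\le y_j\le1.$$

The money earned from chore $j$ is $b_j=p_j(1-y_j)=\sum_ip_jx_{ij}$. Let $E(p)\subseteq\Delta$ be the set of these vectors $b$ as $y$ ranges over $Y(p)$. The map $E$ also has convex values and a compact graph. A point $p\in\Delta^\circ$ is a CE exactly when $p\in E(p)$. One step of the dynamics reads
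$$p^+=(1+\eta)p-\eta b,\qquad b\in E(p).\tag{2}$$
Thus $\|p^+-p\|_1\le2\eta$. For $\eta\le\delta/2$ we also have $p_j^+\ge p_j/2$, so the iterates stay in $\Delta^\circ$.

No agent performs an unpaid chore, so $p_j=0$ forces $y_j=1$. Therefore, on the compact set $\{(p,y):y\in Y(p),\ y_j\le0\}$, the price $p_j$ is at least some $\ell_j>0$. So $p_j$ falls only when it is at least $\ell_j$, and then by at most half. This gives $p^k_j\ge\min(p_j^0,\ell_j/2)$ for all $k$. Hence **every limit point lies in $\Delta^\circ$**.

### 2.2 The descent inequality

Logarithms and quotients of vectors are taken coordinatewise. Write $\mathrm{KL}(p\|q)=\langle p,\log(p/q)\rangle\ge0$. For $p\in\Delta^\circ$, define
$$\Phi(p)=\inf_{q\in\Delta^\circ}\big[F(q)+\mathrm{KL}(p\|q)\big],\qquad g(p)=F(p)-\Phi(p).$$
Then $0\le\Phi\le F$, so $g\ge0$. The function $\Phi(p)-\langle p,\log p\rangle$ is finite and is an infimum of affine functions. It is therefore concave, and so continuous on $\Delta^\circ$. Thus $\Phi$ and $g$ are continuous on $\Delta^\circ$.

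**Lemma 1.** *If $p,q\in\Delta^\circ$ and $b\in E(p)$, then $F(q)-F(p)\ge\langle b,\log(q/p)\rangle$.*

*Proof.* Let $x_i\in X_i(p)$ be bundles that give $b$. By (1), the bundle $h_i(p)x_i/B_i$ has disutility at most 1, and the weights $p_jx_{ij}/B_i$ sum to 1 over $j$. By Jensen's inequality,
$$\log\frac{h_i(q)}{h_i(p)}\ \ge\ \log\sum_j\frac{p_jx_{ij}}{B_i}\,\frac{q_j}{p_j}\ \ge\ \sum_j\frac{p_jx_{ij}}{B_i}\log\frac{q_j}{p_j}.$$
Multiply by $B_i$ and sum over $i$. ∎

**Lemma 2.** *Every step satisfies $\Phi(p^+)\le\Phi(p)-\eta\,g(p)+\eta^2/\delta^2$.*

*Proof.* From $\log(1+t)\le t$ and $\langle p,y\rangle=0$ we get
$$\mathrm{KL}(p^+\|p)\le\eta\langle p^+,y\rangle=\eta^2\sum_jp_jy_j^2\le\eta^2/\delta^2.$$
For any $q\in\Delta^\circ$, equation (2) and Lemma 1 give
$$\begin{aligned}
F(q)+\mathrm{KL}(p^+\|q)&=F(q)+(1+\eta)\,\mathrm{KL}(p\|q)+\eta\langle b,\log(q/p)\rangle+\mathrm{KL}(p^+\|p)\\
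&\le(1+\eta)\big[F(q)+\mathrm{KL}(p\|q)\big]-\eta F(p)+\eta^2/\delta^2.
\end{aligned}$$
Take the infimum over $q$. ∎

**Lemma 3.** *If $p\in\Delta^\circ$ is not a CE, then $g(p)>0$.*

*Proof.* Since $p\notin E(p)$, some vector $v$ satisfies $\langle p-b,v\rangle>0$ for all $b\in E(p)$. The graph of $E$ is compact, so the same inequality holds for all $b\in E(q)$ when $q$ is close to $p$.

Take $q\in\Delta^\circ$ with $q_j\propto p_je^{tv_j}$ for a small $t>0$, and take $b\in E(q)$. Lemma 1, with $p$ and $q$ exchanged, gives
$$g(p)\ge F(p)-F(q)-\mathrm{KL}(p\|q)\ge\langle b-p,\log(p/q)\rangle=t\langle p-b,v\rangle>0.$$
The normalizing constant of $q$ cancels because $b$ and $p$ both sum to 1. ∎

### 2.3 Conclusion

In every part of Theorem A we have $\eta_k\to0$. Consider the bounded sequence $\Phi_k=\Phi(p^k)$.

**Case 1: $\Phi_k$ converges.** Suppose a limit point $\bar p$ is not a CE. By Lemma 3 there are $\kappa,r>0$ such that $g\ge2\kappa$ within $\ell_1$-distance $3r$ of $\bar p$.

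Take a large $k$ with $\|p^k-\bar p\|_1\le r$. Let $k'>k$ be the first index with $\eta_k+\dots+\eta_{k'-1}\ge r$. Then $p^k,\dots,p^{k'-1}$ all lie within $3r$ of $\bar p$. As $k$ is large, all these steps are at most $\kappa\delta^2$, so Lemma 2 gives $\Phi_{k'}\le\Phi_k-\kappa r$. This happens for arbitrarily large $k$, contradicting convergence. So every limit point is a CE.

**Case 2: $\Phi_k$ does not converge.** Fix any $c$ with $\liminf\Phi_k<c<\limsup\Phi_k$. Infinitely many $k$ satisfy $\Phi_k\le c<\Phi_{k+1}$. For these $k$, Lemma 2 gives $g(p^k)<\eta_k/\delta^2$ and $c-\eta_k^2/\delta^2<\Phi_k\le c$.

A limit point $\bar p$ of these iterates therefore has $g(\bar p)=0$ and $F(\bar p)=\Phi(\bar p)=c$. By Lemma 3 it is a CE. Since $c$ was arbitrary in an interval, (S) fails.

In both cases some limit point is a CE. Hypothesis (b) excludes Case 2. So does (a): by Lemma 2, the nonnegative sequence $\Phi_k+\delta^{-2}\sum_{l\ge k}\eta_l^2$ is nonincreasing, so $\Phi_k$ converges. This proves Theorem A. ∎

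**Remark (the usual markets satisfy (S)).** Suppose the $d_i$ are definable in the real exponential field. Linear, piecewise-linear, CES and nested CES disutilities all are. Then $F$, extended by $+\infty$ outside $\Delta$, is definable and lower semicontinuous. Such a function has finitely many Clarke critical values [10]. At a CE $p$, Lemma 1 with $b=p$ gives $F(q)\ge F(p)-O(\|q-p\|^2)$ near $p$, so $p$ is a critical point. Hence (S) holds, and Theorem A applies to all vanishing steps in these markets.

## 3. Proof of Theorem B

Hölder's inequality and its equality case give
$$h_i(p)^\sigma=\sum_j(p_j/d_{ij})^\sigma,\qquad \frac{p_jx_{ij}}{B_i}=\frac{(p_j/d_{ij})^\sigma}{h_i(p)^\sigma}.$$
We use $\log t\le t-1$, and then $(1+t)^\sigma\le e^{\sigma t}\le1+\sigma t+\sigma^2t^2$ for $-1<t\le1/\sigma$:
$$\begin{aligned}
F(p^+)-F(p)&=\sum_i\frac{B_i}\sigma\log\sum_j\frac{p_jx_{ij}}{B_i}(1+\eta y_j)^\sigma\\
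&\le\frac1\sigma\sum_jb_j\big[(1+\eta y_j)^\sigma-1\big]\ \le\ \eta\sum_jb_jy_j+\sigma\eta^2\sum_jb_jy_j^2.
\end{aligned}$$
Now $\sum_jb_jy_j=-\sum_jp_jy_j^2$ and $b_j\le p_j/\delta$. For $\eta\le\delta/(2\sigma)$ we obtain
$$F(p^+)\le F(p)-\frac\eta2\sum_jp_jy_j^2.$$
So each step with $\sum_jp_jy_j^2>\varepsilon^2$ lowers $F$ by more than $\eta\varepsilon^2/2$, and the bound follows. ∎

## 4. Proof of Theorem C

Whitney [11] found a $C^1$ function that is not constant along an arc of critical points. Ríos-Zertuche [12] used this phenomenon to obtain non-critical limit points of the subgradient method for a Lipschitz path-differentiable function. To build a market we need a more regular example, namely a $C^2$ function plus a convex function.

### 4.1 Markets can simulate subgradient steps

Let $Q=[-\frac12,\frac12]^N$. Take $m=2N$ chores, labelled $j\pm$ for $1\le j\le N$, and put $p(w)_{j\pm}=(1\pm w_j)/m$.

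**Lemma 4.** *Let $\varphi=\varphi_1+\varphi_2:\mathbb R^N\to\mathbb R$, with $\varphi_1$ of class $C^2$ and $\varphi_2$ convex. Write $\partial\varphi=\nabla\varphi_1+\partial\varphi_2$. There are a market and a constant $\mu>0$ such that the following hold for all $w\in Q$.*

*(i) For any $v\in\partial\varphi(w)$ and $\alpha>0$, some tâtonnement step of size $\alpha/\mu$ takes $p(w)$ to $p(w^+)$, where*
$$w_j^+=w_j-\alpha(1-w_j^2)v_j.\tag{3}$$

*(ii) If $p(w)$ is a CE, $|w_1|<\frac12$, and $\partial\varphi/\partial w_1$ exists at $w$, then this derivative is zero.*

*Proof.* Put
$$H(w)=\frac4{3m}\Big(2\mu\varphi(w)-\frac14\sum_j\log(1-w_j^2)\Big).$$
The logarithmic term is strongly convex on $Q$. Choose $\mu$ so small that adding $2\mu\varphi_1$ leaves it convex on $Q$, and that $\mu\|v\|_\infty\le\frac13$ whenever $w\in Q$ and $v\in\partial\varphi(w)$.

For each chore, introduce an agent with requirement $1/(4m)$ and a linear disutility, with coefficient 1 on that chore and 4 on all others. Price ratios in $p(w)$ are at most 3. So this agent performs only her own chore $j\pm$, in the amount $1/(4(1\pm w_j))$.

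Add an agent $0$ with requirement $\frac34$ and disutility
$$d_0(x)=\max_{w'\in Q}e^{-H(w')}\langle p(w'),x\rangle.$$
This function is continuous, convex, 1-homogeneous and strictly increasing. Rescaling the disutilities so that $d_i(\mathbf 1)=1$ does not change demand.

Given $v\in\partial\varphi(w)$, consider the nonnegative bundle
$$x_{j\pm}=1-\frac1{4(1\pm w_j)}\pm\mu(1\mp w_j)v_j.\tag{4}$$
It satisfies $\langle p(w),x\rangle=\frac34$ and
$$x_{j+}-x_{j-}=2\mu v_j+\frac{w_j}{2(1-w_j^2)}.$$
So the vector $\xi$ with $\xi_j=\frac4{3m}(x_{j+}-x_{j-})$ is a subgradient of $H|_Q$ at $w$. For all $w'\in Q$,
$$\langle p(w'),x\rangle=\tfrac34\big(1+\langle\xi,w'-w\rangle\big)\le\tfrac34e^{H(w')-H(w)}.$$
Thus $d_0(x)=\frac34e^{-H(w)}$. Every bundle earning at least $\frac34$ at $p(w)$ has at least this disutility, so $x\in X_0(p(w))$. The resulting excess supply is $y_{j\pm}=\mp\mu(1\mp w_j)v_j$, which gives (3).

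If $p(w)$ is a CE, market clearing forces agent $0$ to take the bundle $\bar x$ given by (4) with $v=0$. Optimality gives $d_0(\bar x)=\frac34e^{-H(w)}$. So $w'=w$ maximizes $\log\langle p(w'),\bar x\rangle-H(w')$ over $Q$. The derivative of this function in $w'_1$ at $w$ is $-\frac{8\mu}{3m}\,\partial\varphi/\partial w_1$, and it must vanish. ∎

### 4.2 The function

Following Hajłasz [13], we obtain a Whitney arc from two classical theorems.

- By Assouad's embedding theorem [14], the interval $[-1,1]$ with the metric $|t-t'|^{1/3}$ has a bi-Lipschitz embedding in some $\mathbb R^D$. After scaling, we get $\gamma:[-1,1]\to[-\frac14,\frac14]^D$ and $c,C>0$ with
$$c|t-t'|^{1/3}\le\|\gamma(t)-\gamma(t')\|_1\le C|t-t'|^{1/3}.$$
- By Whitney's extension theorem [15], a function $\tau$ on a compact set $K\subset\mathbb R^D$ with $|\tau(a)-\tau(a')|=O(\|a-a'\|^3)$ extends to a $C^2$ function whose gradient vanishes on $K$.

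So there is $\tau\in C^2(\mathbb R^D)$ with $\tau(\gamma(t))=t$ and $\nabla\tau(\gamma(t))=0$ for all $t$.

Let $N=2D+1$ and write $w=(s,u,z)\in\mathbb R\times\mathbb R^D\times\mathbb R^D$. Let $\psi(s)=(6s)^3-6s$, and let $\Psi$ be an antiderivative of $\psi$. Apply Lemma 4 to
$$\varphi(s,u,z)=\Psi(s)-s\,\tau(u)+\langle u,z\rangle+\|z\|_1.$$
The subgradients of $\varphi$ are
$$\big(\psi(s)-\tau(u),\ \ z-s\nabla\tau(u),\ \ u+\theta\big),\qquad\theta\in\partial\|z\|_1.$$
The freedom in $\theta$ at $z=0$ lets us steer $u$.

**Lemma 5.** *Let $a$ lie on the arc $\gamma$, let $|s|\le\frac25$, and let $r=\|u-a\|_1>0$ be small enough. Then two steps (3), each with $0<\alpha=O(\sqrt r)$, lead from $(s,u,0)$ to a point $(s',u',0)$ with*
$$\|u'-a\|_1\le\Big(1-\frac1{5D}\Big)r.$$
*Both steps stay in $Q\cap\{|s|\le\frac25\}$. The threshold for $r$ and the implied constants do not depend on $a$, $s$ or $u$.*

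*Proof.* Choose $j$ with $|u_j-a_j|\ge r/D$. Write $u_j-a_j=2\omega\zeta^2$ with $\omega=\pm1$ and $\zeta>0$. Within distance $O(r)$ of $a$, we have $\nabla\tau=O(r)$ and $|\tau|\le2$, and all coordinates lie in $[-\frac12,\frac12]$.

In the first step, take $\theta=-u-\omega e_j/2$ and $\alpha=2\zeta$. This moves $z$ to $\omega\zeta e_j$, and $u$ to a point $\tilde u=u+O(r^{3/2})$.

In the second step, take $\theta_j=\omega$, take $\theta_l=-\tilde u_l$ for $l\ne j$, and take
$$\alpha=\frac{\zeta}{(1-\zeta^2)(1+\omega\tilde u_j)}.$$
This returns $z$ exactly to $0$. It gives
$$u'=u-\lambda(u_j-a_j)e_j+O(r^{3/2}),\qquad\lambda=\frac{1-\omega\tilde u_j}{2(1-\zeta^2)}\in\big[\tfrac14,1\big].$$
Hence $\|u'-a\|_1\le r-r/(4D)+O(r^{3/2})$, which gives the claimed bound for small $r$.

For small $r$, each step changes $s$ by less than $\frac1{15}$. If $|s|\ge\frac13$, then $\psi(s)$ has the sign of $s$ and $|\psi(s)|\ge6>|\tau|$, so $s$ moves toward $0$. Thus $|s|\le\frac25$ is preserved. ∎

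### 4.3 The run

Put $t_\nu=\sin(\log\nu)$ and $a_\nu=\gamma(t_\nu)$. Then $\|a_{\nu+1}-a_\nu\|_1\le C\nu^{-1/3}$.

Start at $(0,a_{\nu_0},0)$ with $\nu_0$ large. In round $\nu=\nu_0,\nu_0+1,\dots$, apply Lemma 5 to the current point $(s^\nu,u^\nu,0)$ with target $a_\nu$. If $u^\nu=a_\nu$, take no step in that round. The errors $r_\nu=\|u^\nu-a_\nu\|_1$ satisfy
$$r_{\nu+1}\le\Big(1-\frac1{5D}\Big)r_\nu+C\nu^{-1/3}.$$
For large $\nu_0$, induction gives $r_\nu\le10DC\nu^{-1/3}$, so the errors always remain small enough for Lemma 5.

By Lemma 4(i), this is a run of multiplicative tâtonnement. Each round has at most two steps, so $\eta_k=O((\nu_0+k)^{-1/6})$, with a constant independent of $\nu_0$. For large $\nu_0$, every step is therefore at most $1/(2\beta)$. Also $\sum\eta_k=\infty$. Otherwise the prices would converge by (2), whereas $u^\nu$ follows the nonconvergent sequence $a_\nu$.

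Suppose every limit point is a CE. By Lemma 4(ii) and compactness, $\psi(s^\nu)-\tau(u^\nu)\to0$. Since $r_\nu\to0$, we get
$$\psi(s^\nu)-t_\nu\to0\qquad\text{and}\qquad s^{\nu+1}-s^\nu\to0.$$

Consider an arbitrarily late stretch of rounds on which $t_\nu$ increases from below $-0.9$ to above $0.9$. We have $\psi>-\frac12$ on $[-\frac16,\infty)$ and $\psi<\frac12$ on $(-\infty,\frac16]$. So $s^\nu$ starts the stretch below $-\frac16$ and ends it above $\frac16$.

When $s^\nu$ first exceeds $-\frac1{12}$, we have $t_\nu=\psi(-\frac1{12})+o(1)=\frac38+o(1)$. Later, when it first exceeds $\frac1{12}$, we have $t_\nu=\psi(\frac1{12})+o(1)=-\frac38+o(1)$. But $t_\nu$ increases on the stretch, a contradiction. This proves Theorem C. ∎

By Theorem A(b), this market violates (S). The run uses tailored step sizes and chosen tie-breaking among optimal bundles, both of which the statement in [1] allows. I do not know whether failure is also possible for a monotone schedule such as $\eta_k=c/\sqrt{k+1}$.
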